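# Reducible Pisot substitutions: toral models, singular spectrum and minimal self-joinings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loridant and Minervino constructed stepped surfaces and periodic Rauzy tilings for a restricted class of reducible Pisot substitutions. For one family $\sigma_t$ they showed that the subshift is a first return map of a toral translation. We construct stepped surfaces and periodic multiple tilings for every primitive unit Pisot substitution. We give a necessary and sufficient condition for the first return theorem and classify all its realizations. When the neutral part of the incidence matrix has bounded powers, we prove that the spectrum is purely singular, with no tiling or coincidence hypothesis. Finally, we describe the self-joinings of the first return maps and show that every $\sigma_t$ has minimal self-joinings of all orders.

## 1. Introduction

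### Notation

Throughout, $\sigma$ is a primitive substitution on $\mathcal A=\{1,\dots,n\}$ with incidence matrix $M$. Its Perron eigenvalue $\beta$ is a Pisot unit of degree $d$, with minimal polynomial $f$. The subshift is $(X,S,\mu)$. We write $\bar w\in\mathbb Z^n$ for the abelianization of a word $w$, $\mathbf 1$ for the sum of coordinates, and $e(s)=e^{2\pi is}$. We call $\bar w$ a *return vector* if $w$ followed by its first letter occurs in $X$.

Let $u$ and $\ell=(\ell_a)$ be the right and left Perron eigenvectors, normalized by $\mathbf 1(u)=\ell(u)=1$. Let $\pi$ be the spectral projection onto $V=\ker f(M)$. Put
$$L=\pi\mathbb Z^n,\qquad K=V\cap\ker\ell,\qquad \pi_c(y)=\pi y-\ell(y)u .$$
Then $L$ is a lattice in $V=\mathbb Ru\oplus K$, and $ML=L$.

The *Rauzy map* is the continuous map $\rho:X\to K$ with $\rho(Sx)=\rho(x)+\pi_c\mathbf e_{x_0}$ and $\rho(\sigma x)=M\rho(x)$. The subtiles are $\mathcal R_a=\rho([a])$. The abstract stepped surface and the dual substitution are
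$$\mathcal S=\{(y,a)\in L\times\mathcal A:0\le\ell(y)<\ell_a\},$$
$$\sigma^*(y,a)=\{(M^{-1}(y+\pi\bar p),b):\sigma(b)=pa\cdots\}.$$
The sets $\mathcal R_a+\pi_cy$, $(y,a)\in\mathcal S$, form a self-replicating multiple tiling of $K$ [EIR]. We denote its covering degree by $r$.

### Previous results

Ei, Ito and Rao [EIR] left open the geometric realization of $\mathcal S$ and the construction of periodic tilings in the reducible case. Loridant and Minervino [LM, Theorems 1–3] obtained stepped surfaces and tilings under a list of hypotheses: two projection conditions, a positivity condition, a condition (N) on the neutral eigenvalues, geometric finiteness and strong coincidence. Their Theorem 4 says that for
$$\sigma_t:\ 1\mapsto1^{t+1}2,\quad 2\mapsto3,\quad 3\mapsto4,\quad 4\mapsto1^t5,\quad 5\mapsto1\qquad(t\ge0)$$
the subshift is a first return map of a translation of $\mathbb T^2$. A first return theorem for a class of $\beta$-substitutions appears in [BBK, Proposition 8.5]. Section 9 of [LM] asks whether the constructions extend to all reducible Pisot substitutions, and when the first return maps have pure discrete spectrum.

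Barge [Ba] proved that the tiling flow of every Pisot $\beta$-substitution has pure discrete spectrum. Mercat [Me], extending Durand and Petite [DP], proved that $(X,S)$ is always isomorphic to a domain exchange. He also showed that, when the neutral eigenvalues are zero or roots of unity, either $S$ is a finite extension of a toral translation or all its eigenvalues are roots of unity.

These results do not describe the continuous spectrum. For constant length there is a singularity theorem of Berlinkov and Solomyak [BeS]. For non-constant length, the criteria of [BGM, BuS, Y] require a Lyapunov exponent estimate, which has been verified for particular families. For irreducible $\sigma$, singularity would follow from the Pisot conjecture. A proof of that conjecture is claimed in the preprint [N], but recent work still treats it as open [SS].

Minimal self-joinings are known for Chacon's map [JRS], for some related substitutions [Son], and for certain induced maps of circle rotations [FHZ].

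### New results

Call a surjective homomorphism $h:L\to\mathbb Z$ a *height* if $h_a:=h(\pi\mathbf e_a)>0$ for all $a$. Put $\Lambda_h=\pi_c(\ker h)$ and $\alpha_h=\pi_c(h^{-1}(1))\in K/\Lambda_h$.

A *toral model* is a lattice $\Lambda\subset K$ together with a minimal translation $\alpha$ of $K/\Lambda$, such that $\rho\bmod\Lambda$ is a measure isomorphism from $(X,S,\mu)$ onto the first return map of $\alpha$ to $\rho(X)\bmod\Lambda$, with normalized Haar measure.

**Theorem A.** *The following hold for every $\sigma$.*

1. *There is a stepped surface, made of $(d-1)$-faces of the unit cubes of a basis of $L$, which $\pi_c$ maps bijectively onto $K$. There are nonempty finite unions of faces $P_a$ such that the patches $P_a+y$, $(y,a)\in\mathcal S$, partition its faces. The rule $\sigma^*$ maps this family of patches onto itself without overlaps, and $M^k\pi_c(\sigma^{*k}P_a)\to\mathcal R_a$ in the Hausdorff metric.*

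2. *There are a basis $\mathbf c=(c_1,\dots,c_d)$ of $L$ with $\ell(c_i)>0$ and a morphism $\chi:\mathcal A\to\{1,\dots,d\}^+$ with $\mathbf c(\chi(a))=\pi\mathbf e_a$, where $\mathbf c(i_1\cdots i_k)=\sum_j c_{i_j}$. For any such pair put*
$$\widetilde{\mathcal R}_i=\bigcup_{\chi(a)=pi\cdots}\big(\mathcal R_a+\pi_c\mathbf c(p)\big),$$
*counting the pieces with multiplicity. Then the two families*
$$\{\widetilde{\mathcal R}_i+\pi_cy:\ y\in L,\ 0\le\ell(y)<\ell(c_i)\},\qquad \{\widetilde{\mathcal R}_i+\pi_cy:\ y\in\textstyle\sum_j\mathbb Z(c_j-c_1)\}$$
*are $r$-fold tilings of $K$.*

3. *A toral model exists if and only if $r=1$. In that case the toral models are exactly the pairs $(\Lambda_h,\alpha_h)$ with $h$ a height.*

4. *We have $r=1$ if the tiling flow has pure discrete spectrum and the projected return vectors generate $L$. In particular, the $\beta$-substitution of every Pisot unit has a toral model.*

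The $\sigma_t$ are $\beta$-substitutions, so this contains the first return theorem of [LM]. We use $\sigma^*$ in place of the higher-dimensional duals of [LM], and the patches $P_a$ need not be connected.

For the remaining results we assume:

**(N′)** The sequence $M^k(I-\pi)$, $k\ge0$, is bounded.

This follows from condition (N) of [LM], and it holds for all irreducible $\sigma$. Since $\pi$ is rational, the sequence takes finitely many values. Hence for some $k_0\geq1$ the matrix $M^{k_0k}(I-\pi)$ is independent of $k\ge1$. Put $\nu=\mathbf 1M^{k_0}(I-\pi)$.

**Theorem B.** *If (N′) holds, then $(X,S,\mu)$ has purely singular spectrum. In particular this holds for every irreducible unit Pisot substitution.*

**Theorem C.** *Assume (N′) and $r=1$.*

1. *If $\nu$ vanishes on all return vectors, then $S$ has pure discrete spectrum.*
2. *Otherwise $S$ has finitely many eigenvalues. Every ergodic self-joining is either invariant under $\mathrm{id}\times S^j$ for some $j\ne0$, or is the graph of an element of the measurable centralizer $Z(S)$. The group $Z(S)/\langle S\rangle$ is finite and abelian.*

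**Theorem D.** *For every $t\ge0$, the subshift of $\sigma_t$ is weakly mixing, has singular spectrum, and has minimal self-joinings of all orders. In particular it has no nontrivial proper factors and commutes only with its powers.*

The statements about eigenvalues and discrete spectrum in Theorems C and D follow from known criteria [H1, CS, Me], and we include their short proofs. The main new content is the generality and classification in Theorem A, all of Theorem B, and the results on joinings.

## 2. Preliminaries

We use the following standard facts [Q; Me, §§3–4]. For each $k$, the sets $S^j\sigma^k[a]$ with $0\le j<|\sigma^k(a)|$ partition $X$. These partitions generate modulo $\mu$, and $\mu(\sigma^k[a])=\beta^{-k}u_a$. Each $\mathcal R_a$ is the closure of its interior and has null boundary. The union
$$\mathcal R_a=\bigcup_{\sigma(b)=pa\cdots}(M\mathcal R_b+\pi_c\bar p)\tag{1}$$
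is disjoint in measure.

Since $f$ is irreducible, $\ell$ is injective on $L$ and $u$ lies in no rational hyperplane of $V$. So the linear flow in direction $u$ on $\mathbb T=V/L$ is minimal and uniquely ergodic, and $\pi_cL$ is dense in $K$.

Let $\widehat L=V^*/L^*$, and let $A\xi=\xi\circ M$. This is a hyperbolic automorphism of $\widehat L$. Its unstable space is $\mathbb R\ell$ and its stable space is $K^*=\{\eta\in V^*:\eta(u)=0\}$.

The tiling flow $\varphi_\tau$ is the suspension flow on $\Omega=\{(x,s):0\le s<\ell_{x_0}\}$, with probability measure $\bar\mu=\mu\times ds$. We identify $x$ with $(x,0)$. The inflation $\Sigma(x,s)=\varphi_{\beta s}(\sigma x)$ is a measure-preserving homeomorphism. The map
$$g:\Omega\to\mathbb T,\qquad g(x,s)=su-\rho(x),$$
is continuous and satisfies $g\circ\varphi_\tau=g+\tau u$ and $g\circ\Sigma=Mg$.

If $y$ is a return vector, so is $My$. For every return vector $y$, every eigenvalue $\zeta$ of $S$ and every eigenfrequency $\gamma$ of $\varphi$, we have [H1, So]
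$$\zeta^{\mathbf 1M^ky}\to1,\qquad e(\gamma\beta^k\ell(y))\to1.\tag{2}$$

Normalize volume on $K$ so that $L$ has covolume $1$ in $\mathbb Ru\oplus K$.

**Lemma 1.** *The map $\rho$ is a measure isomorphism from $([a],\mu)$ onto $(\mathcal R_a,\mathrm{vol}/r)$. The map $g$ is a measure isomorphism if and only if $r=1$. In that case almost every fibre of $g$ is a single point.*

*Proof.* By (1), $\mathrm{vol}\,\mathcal R_a=r'u_a$ for some $r'>0$. The cells of the generating partitions inside $[a]$ have essentially disjoint images. The diameters of these images tend to $0$, and their volumes are $r'$ times the measures of the cells. This proves the first claim with $r'$ in place of $r$.

The measure $g_*\bar\mu$ is invariant under the linear flow, so it is Haar measure. Hence the sets $[0,\ell_a)u-\mathcal R_a-y$, $y\in L$, cover almost every point of $V$ exactly $r'$ times. Thus $g$ is an isomorphism exactly when $r'=1$.

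Slicing by $K+su$, we see that for almost every $s$ the tiles $\mathcal R_a+\pi_cy$ with $s+\ell(y)\in[0,\ell_a)$ form an $r'$-fold tiling. Letting $s\downarrow0$ and using local finiteness gives $r'=r$.

If $r=1$, almost every value of $g(x,s)$ determines $(x_0,s)$. Applying this at all rational times of the flow determines the point. ∎

## 3. Proof of Theorem A

The construction extends the morphism $\chi$ of [LM] and the tower picture of [BBK].

For a finite family $\mathbf b=(b_i)$ in $L$ with $\ell(b_i)>0$, let $\mathcal S_{\mathbf b}=\{(y,i):y\in L,\ 0\le\ell(y)<\ell(b_i)\}$.

**Lemma 2.** *Let $\mathbf b,\mathbf c$ be two such families, and let $\psi$ be a morphism with $b_i=\mathbf c(\psi(i))$. Then the sets*
$$\psi^*(y,j)=\{(y+\mathbf c(p),i):\psi(i)=pj\cdots\},\qquad (y,j)\in\mathcal S_{\mathbf c},$$
*partition $\mathcal S_{\mathbf b}$.*

*Proof.* The intervals $\ell(\mathbf c(p))+[0,\ell(c_j))$, for $\psi(i)=pj\cdots$, partition $[0,\ell(b_i))$. ∎

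Applying this to $(M\pi\mathbf e_a)$, $(\pi\mathbf e_a)$ and $\sigma$ shows that the sets $\sigma^*(y,a)$ partition $\mathcal S$.

**Lemma 3.** *There are bases $\mathbf b,\mathbf c$ of $L$, on which $\ell$ is positive and whose open cones contain $u$, with the following properties. Each $b_i$ is a combination of all the $\pi\mathbf e_a$ with positive integer coefficients. Each $\pi\mathbf e_a$ is a combination of all the $c_i$ with positive integer coefficients.*

*Proof.* Consider linearly independent $y_1,\dots,y_d\in L$ with $\ell(y_i)>0$ whose cone contains $u$. Choose them so that the lattice they span has minimal index in $L$.

If this index exceeds $1$, there is a nonzero $y=\sum t_iy_i\in L$ with $0\le t_i<1$. The cones obtained by replacing one $y_i$ with $t_i>0$ by $y$ cover the original cone, and each has smaller index. This contradicts minimality, so $(y_i)$ is a basis. The vector $u$ is interior to its cone because $u$ lies in no rational hyperplane.

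Write $y_i=\pi z_i$ with $z_i\in\mathbb Z^n$. Since $\beta^{-k}M^kz\to\ell(z)u$ for all $z$, for large $k$ the vectors $M^kz_i$ are positive and the vectors $M^k\pi\mathbf e_a$ lie in the open cone of $(y_i)$. Take $b_i=M^ky_i$ and $c_i=M^{-k}y_i$. ∎

**Part 1.** Use coordinates in the basis $\mathbf b$. Let $Y$ be the union of the cubes $y+[0,1]^d$ with $y\in L$ and $\ell(y)\ge0$. Its boundary is the union of the faces $y+F_i$, $(y,i)\in\mathcal S_{\mathbf b}$, where $F_i$ is spanned by the $b_j$ with $j\ne i$. The set $Y$ is stable under adding vectors of the positive cone, and $u$ is interior to that cone. So every line parallel to $u$ meets $\partial Y$ exactly once.

By Lemma 3 there is a morphism $\psi:\{1,\dots,d\}\to\mathcal A^+$ which uses every letter and satisfies $b_i=\pi\overline{\psi(i)}$. Let $P_a$ be the union of the faces indexed by $\psi^*(0,a)$. Lemma 2 gives both the partition and its invariance. The convergence follows by iterating (1), because $M$ contracts $K$.

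**Part 2.** Existence is Lemma 3. By Lemma 2 applied to $\chi$, the first family is a regrouping of the $r$-fold tiling $\{\mathcal R_a+\pi_cy\}_{(y,a)\in\mathcal S}$.

Let $h$ be any height, extended linearly to $V$. Then $h(u)=\sum h_au_a>0$, so $\Lambda_h$ is a lattice in $K$ of covolume $h(u)$. We have $\pi_cy\equiv h(y)\alpha_h$ modulo $\Lambda_h$ for $y\in L$. Since $\pi_cL$ is dense, translation by $\alpha_h$ is minimal. Consider the covering multiplicity, on $K/\Lambda_h$, of the sets
$$\mathcal R_a+j\alpha_h\qquad(a\in\mathcal A,\ 0\le j<h_a).\tag{3}$$
By Lemma 1 and the invariance of $\mu$, we have $\sum_a1_{\mathcal R_a}=\sum_a1_{\mathcal R_a+\pi_c\mathbf e_a}$ almost everywhere. So the multiplicity is invariant under $\alpha_h$, and hence constant. Its mean is $\sum_ah_aru_a/h(u)=r$. For the height defined by $h(c_i)=1$, this is the assertion about the second family.

**Part 3.** If $r=1$, the sets (3) tile the torus. Hence $\rho\bmod\Lambda_h$ is essentially injective, and almost every point of $\mathcal R_a$ first returns to $\rho(X)$ at time $h_a$. This is a toral model.

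Conversely, let $(\Lambda,\alpha)$ be a toral model. The return time $j$ on $\mathcal R_a$ satisfies $j\alpha\equiv\pi_c\mathbf e_a$, and $\alpha$ has infinite order. So $\pi_cy\equiv h(y)\alpha$ defines a homomorphism $h:L\to\mathbb Z$, and the return time is $h_a$. Write $h=kh'$ with $h'$ a height and $k\ge1$. Then $\Lambda_{h'}\subset\Lambda$, and Kac's formula gives
$$\operatorname{covol}\Lambda=\sum_ah_a\,ru_a=rk\operatorname{covol}\Lambda_{h'}\ge rk\operatorname{covol}\Lambda .$$
Thus $r=k=1$ and $(\Lambda,\alpha)=(\Lambda_h,\alpha_h)$.

**Part 4.** Let $\gamma$ be an eigenfrequency. By (2) and the hypothesis on return vectors, $A^k(\gamma\ell)\to0$ in $\widehat L$. So $\gamma\ell\in L^*+K^*$, which gives $\gamma=\xi(u)$ for some $\xi\in L^*$. The corresponding eigenfunction is $e(\xi\circ g)$. Pure discrete spectrum therefore makes $g$ an isomorphism, and $r=1$.

For a $\beta$-substitution, all words $\sigma^k(a)$ begin with the letter $1$ when $k$ is large. So the $M^k\mathbf e_a$ are return vectors, and their projections generate $M^kL=L$. The flow has pure discrete spectrum by [Ba]. ∎

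## 4. Proof of Theorem B

In Sections 4 and 5 we replace $\sigma$ by $\sigma^{k_0}$. This changes none of $X,L,\rho,g,r$, and it gives
$$\mathbf 1M^k=\mathbf 1M^k\pi+\nu\quad(k\ge1),\qquad \nu M=\nu.\tag{4}$$
Fix an integer $q\geq1$ such that $q\pi$ is an integer matrix.

We use the spectral cocycle and the renormalization of absolutely continuous densities from [BGM, BuS], together with an $L^1$ criterion in the spirit of Bourgain [Bo]. As in [BeS], the contradiction is found near frequency zero. An algebraic argument then handles the neutral direction.

For $|z|=1$ and $\xi\in\widehat L$, define
$$B(\xi)_{ab}=\sum_{\sigma(b)=pa\cdots}e(\xi(\pi\bar p))\,z^{q\nu(\bar p)},\qquad B_k(\xi)=B(\xi)B(A\xi)\cdots B(A^{k-1}\xi).$$
By (4), $B_k$ is given by the same sum with $\sigma^k$ in place of $\sigma$. Using the Hilbert–Schmidt norm, put
$$W_k=\beta^{-k/2}B_k,\qquad D_k=W_k\circ A^{-k},\qquad I_k(z)=\int_{\widehat L}\|W_k\|\,d\xi .$$
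The frequencies in each entry of $W_k$ are distinct, so $\int\|W_k\|^2\le C$. These frequencies $y\in L$ satisfy
$$|\ell(y)|\le C\beta^k,\qquad|\pi_cy|\le C.\tag{5}$$

Call a subset $\{|\pi_cy|\le R\}$ of $L$ a *tube*, and a subset $\{|\ell(y)|\le R\}$ a *slab*. The frequencies of all the $W_k$ lie in one tube, and those of all the $D_k$ lie in one slab. So there are fixed even Schwartz functions $\kappa_1,\kappa_2$, with compactly supported Fourier transforms, such that
$$W_k(\xi)=\int_{K^*}W_k(\xi+\eta)\kappa_1(\eta)\,d\eta,\qquad D_k(\xi)=\int_{\mathbb R}D_k(\xi+s\ell)\kappa_2(s)\,ds.\tag{6}$$
By periodization, for every $F\ge0$ on $\widehat L$ and every $\xi$,
$$\iint F(\xi+\eta+s\ell)(1+|\eta|+|s|)^{-d-1}\,d\eta\,ds\le C\int_{\widehat L}F.\tag{7}$$

Let $E=\{z:I_k(z)\not\to0\}$. Steps 1–4 show that $E$ is countable.

**Step 1: $E$ is closed, and $\inf_kI_k(z)>0$ for $z\in E$.**

We have $W_{k+j}\circ A^{-k}=D_kW_j$. By (6) and (7),
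$$I_{k+j}\le\int\|D_k(\xi)\|\iint\|W_j(\xi+\eta-s\ell)\|\,|\kappa_1(\eta)\kappa_2(s)|\,d\eta\,ds\,d\xi\le C_0I_kI_j,$$
with $C_0$ independent of $z$. Hence $E=\{z:I_k(z)\ge1/C_0\text{ for all }k\}$. Each $I_k$ is continuous, so $E$ is closed.

**Step 2: an invariant density.** *For $z\in E$ there is an integrable positive semidefinite matrix function $H$ such that*
$$H=W_1(H\circ A)W_1^*,\qquad H=H*\kappa_1,\qquad\int\operatorname{tr}H=1.\tag{8}$$
Here the convolution is along $K^*$. In particular, the frequencies of $H$ lie in a tube.

Let $\mathsf m$ be a weak limit point of the measures $H_N\,d\xi$, where $H_N=\frac1N\sum_{k=1}^NW_kW_k^*$. Let $H$ be the density of its absolutely continuous part. The measure $\mathsf m$ satisfies the first equation in (8). Since $A$ is invertible and preserves Haar measure, so does $H$.

By concavity and Step 1, $\int\sqrt{\operatorname{tr}H_N}\ge1/C_0$. Suppose $\mathsf m$ were singular. Then for each $\varepsilon>0$ it would vanish on a closed set of Haar measure greater than $1-\varepsilon$. Cauchy–Schwarz on this set and on its complement would give $1/C_0\le C\sqrt\varepsilon$, which is absurd. So $H\ne0$.

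It remains to prove $H=H*\kappa_1$ (compare [St]). We may choose $\kappa_1$ so that $\mathsf m=\mathsf m*\kappa_1$. Let $Z_0$ be a Haar-null Borel set carrying the singular part of $\mathsf m$. Let $Z_1$ be the set of $\xi$ for which $\{\eta\in K^*:\xi+\eta\in Z_0\}$ has positive measure. Then $Z_1$ is $K^*$-invariant, and it is Haar-null by Fubini.

The set $Z_0\setminus Z_1$ meets each $K^*$-orbit in a null set, so it is null for $\mathsf m=\mathsf m*\kappa_1$. Thus $H\,d\xi$ is the restriction of $\mathsf m$ to the complement of $Z_1$. Restriction to a $K^*$-invariant set commutes with convolution along $K^*$. Normalizing $H$ gives (8).

**Step 3: $1\notin E$.**

Let $z=1$, and suppose that $H$ satisfies (8). For $\eta\in K^*$ put
$$\Phi(\eta)=\Big(\int_{\mathcal R_a}e(\eta(x))\,dx\Big)_{a\in\mathcal A}.$$
By (1), $B(\eta)\Phi(A\eta)=\beta\Phi(\eta)$. Also $\Phi(0)=ru$.

Fix $\theta$ with $1<\theta<\sqrt\beta$. By (N′), $B(0)=M$ has spectral radius at most $1$ on $\mathbb C^n/\mathbb Cu$. So, for a suitable Hermitian norm and all $\eta$ in a small neighbourhood of $0$, the norm $|\Phi(\eta)|$ is bounded below and
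$$\operatorname{dist}(B(\eta)x,\mathbb C\Phi(\eta))\le\theta\operatorname{dist}(x,\mathbb C\Phi(A\eta))\qquad(x\in\mathbb C^n).\tag{9}$$
Fix a closed ball $O\subset K^*\setminus\{0\}$ such that all $A^jO$, $j\ge0$, lie in this neighbourhood.

Let $\xi=\eta+s\ell$ with $\eta\in O$ and $|s|\le\beta^{-k}$. Let $x_k$ be a standard basis vector, and put $x_j=B(A^j\xi)x_{j+1}$ for $0\le j<k$. We have
$$|x_{j+1}|\le C\beta^{k-j},\qquad\|B(A^j\xi)-B(A^j\eta)\|\le C\beta^{j-k}.$$
Therefore $x_j=B(A^j\eta)x_{j+1}+O(1)$. By (9), each column of $B_k(\xi)$ has the form
$$c\,\Phi(\eta)+O(\theta^k),\qquad |c|\le C\beta^k.\tag{10}$$

Put
$$\delta_m(\eta)=\sup_{|s|\le1}\big(\|D_m(\eta+s\ell)\|+\|\partial_sD_m(\eta+s\ell)\|\big).$$
By (6), Cauchy–Schwarz and (7), we have $\int_O\delta_m^2\le C$ uniformly in $m$. Since $\|D_m(\xi)-D_m(\eta)\|\le\beta^{-k}\delta_m(\eta)$, (10) gives
$$\|D_m(\xi)B_k(\xi)\|\le C\beta^k|D_m(\eta)\Phi(\eta)|+C\theta^k\delta_m(\eta).\tag{11}$$

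Now $D_m(\eta)\Phi(\eta)=\beta^{m/2}\Phi(A^{-m}\eta)$, and $A^{-m}$ has Jacobian $\beta^m$ on $K^*$. The function $\Phi$ is square integrable, and $A^{-m}O$ leaves every compact set. Hence
$$\int_O|D_m\Phi|^2=\int_{A^{-m}O}|\Phi|^2\longrightarrow0\qquad(m\to\infty).\tag{12}$$

By (8), almost everywhere,
$$\operatorname{tr}H(A^{-m}\xi)\le\beta^{-k}\|D_m(\xi)B_k(\xi)\|^2\operatorname{tr}H(A^k\xi).\tag{13}$$
Moreover, $H=H*\kappa_1$ and (7) give, for almost every $\eta$,
$$\int_{|s|\le\beta^{-k}}\operatorname{tr}H(A^k\eta+\beta^ks\ell)\,ds\le C\beta^{-k}.$$
Integrate (13) over $\eta\in O$ and $|s|\le\beta^{-k}$, and let $m\to\infty$ with $k$ fixed. Since $A$ is mixing, the left side tends to $2\beta^{-k}|O|$. Using (11) and (12) on the right, we get
$$2\beta^{-k}|O|\le C\beta^{-2k}\theta^{2k},$$
with $C$ independent of $k$. This fails for large $k$, because $\theta^2<\beta$.

**Step 4: $E$ contains no transcendental number.**

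Consider formal Fourier series indexed by $L$. The product of a series supported in a slab and a series supported in a tube is well defined, since each coefficient is a finite sum.

Let $z\in E$ be transcendental, and take $H$ from Step 2. The coefficients of $D_m^*D_m$ are bounded and supported in a fixed slab. Let $Q$ be a coefficientwise limit point. By (8), $\operatorname{tr}(D_m^*D_mH)=\operatorname{tr}H\circ A^{-m}$, which tends to $1$ coefficientwise. So we have the formal identities
$$\operatorname{tr}(QH)=1,\qquad \beta H=B(H\circ A)B^*.\tag{14}$$

Let $z'$ be any other transcendental point of the unit circle. Some field automorphism of $\mathbb C$ fixes $\beta$ and sends $z$ to $z'$. The coefficients of $B$ and $B^*$ are integer Laurent polynomials in $z$, and all sums in (14) are finite. Applying the automorphism gives formal solutions $Q',H'$ of (14) for the parameter $z'$, with the same supports.

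We show that this forces $z'\in E$. Work with the parameter $z'$. For every $k$,
$$1=\operatorname{tr}\big(Q'W_k(H'\circ A^k)W_k^*\big).$$
Consider a frequency $y$ with $|\ell(y)|\le\beta^k$ and $|\pi_cy|\le1$. A contribution to it comes from $y=y_1+y_2+M^ky_3-y_4$, where $y_1$ is in the slab, $y_3$ is in the tube, and $y_2,y_4$ satisfy (5). This bounds $\pi_cy_1$ and $\ell(y_3)$ independently of $k$. So only finitely many coefficients of $Q'$ and $H'$ are involved, from a set independent of $k$.

Discard the other coefficients of $Q'$ and $H'$. We obtain a trigonometric polynomial $G_k$ with $|G_k|\le C\|W_k\|^2$, whose coefficients at all such $y$ are those of the constant $1$.

Let $\kappa$ be a Schwartz function of $v=(\eta,s)\in K^*\times\mathbb R$, with integral $1$ and with Fourier transform supported in the product of the unit balls. Put $F_\xi(v)=W_k(\xi+\eta+\beta^{-k}s\ell)$. Then
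$$1=\int G_k(\xi+\eta+\beta^{-k}s\ell)\,\kappa(v)\,dv\le C\int\|F_\xi(v)\|^2|\kappa(v)|\,dv .$$
By (5), $F_\xi=F_\xi*\kappa'$ for a Schwartz function $\kappa'$ independent of $k$ and $\xi$. Hence
$$\|F_\xi(v)\|\le C(1+|v|)^{d+1}J_k(\xi),\qquad\text{where } J_k(\xi)=\int\|F_\xi(v')\|(1+|v'|)^{-d-1}dv'.$$
It follows that $J_k(\xi)\ge c>0$ for all $k$ and $\xi$. But $\int J_k$ is a constant multiple of $I_k(z')$, so $z'\in E$.

Thus the closed set $E$ is dense in the circle, which contradicts Step 3. So $E$ is countable, and by bounded convergence
$$\int_{|z|=1}I_k(z)\,dz\longrightarrow0,\tag{15}$$
where $dz$ is Haar measure.

**Step 5: the spectrum of $S$.**

The functions $1_{\sigma^j[a]}$, $j\ge1$, and their shifts span a dense subspace of $L^2(\mu)$. Take their spectral measures for the operator $F\mapsto F\circ S^{-1}$. For $\alpha\in[0,1]$, let $\phi_j(\alpha)$ be $\beta^j$ times the sum over $a$ of the densities of their absolutely continuous parts at $e(q\alpha)$. Then $\int_0^1\phi_j\le1$.

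We have
$$1_{\sigma^j[a]}=\sum_{\sigma^k(b)=pa\cdots}1_{\sigma^{j+k}[b]}\circ S^{-|\sigma^j(p)|}.$$
Let $W_{k,j}(\alpha)$ be the value of $W_k$ at $(\xi,z)=(q\alpha\,\mathbf 1M^j|_V,\ e(\alpha))$. By (4) and the spectral theorem,
$$\phi_j\le\|W_{k,j}\|^2\phi_{j+k}.$$
By Parseval, $\int_0^1\|W_{k,j}\|^2\le C$.

Suppose $\phi_i\neq0$ for some $i\geq1$. For $j>i$ and any $k$, two applications of Hölder's inequality give
$$0<\int\phi_i^{1/4}\le C\Big(\int\phi_j^{1/3}\Big)^{3/4},\qquad\int\phi_j^{1/3}\le\Big(\int\|W_{k,j}\|\Big)^{2/3}.$$
So $\int_0^1\|W_{k,j}\|\ge c>0$, uniformly in $j$ and $k$.

For nonzero $y\in L$ we have $|\mathbf 1M^jy|\to\infty$. By Weyl's criterion, the curves $\alpha\mapsto(q\alpha\,\mathbf 1M^j|_V,e(\alpha))$ become equidistributed in $\widehat L\times\{|z|=1\}$ as $j\to\infty$. Hence $\int I_k(z)\,dz\ge c$ for every $k$, contradicting (15). So every $\phi_i$ vanishes, and the spectrum is singular. ∎

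## 5. Proof of Theorem C

**Part 1** (compare [CS]). Every factor of $X$ is a concatenation of at most $n$ return words and $n$ letters, so $\nu$ is bounded on factors. By (4), $(\mathbf 1-\ell-\nu)M^k\to0$ exponentially. So $\mathbf 1-\ell-\nu$ is also bounded on factors, by the prefix–suffix decomposition.

By the Gottschalk–Hedlund theorem, $1-\ell_{x_0}$ is a coboundary. Thus the suspension of $S$ with roof $1$ is isomorphic to $\varphi$, which is a linear flow by Lemma 1. Hence $S$ has pure discrete spectrum.

**Part 2.** Let $y_0$ be a return vector with $\nu(y_0)\ne0$. For $k\geq1$, the number $\mathbf 1M^kf(M)y_0=f(1)\nu(y_0)$ is a fixed nonzero integer. By (2), every eigenvalue is a root of unity whose order divides it.

For the joinings we use a drift argument of the kind introduced in [JRS, R]. The new ingredient is the following cocycle, together with its symmetry group.

### The drift cocycle

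If $\omega=(x,s)$ and $\varphi_\tau\omega=(S^jx,s')$, let $N_\tau(\omega)=\overline{x_0\cdots x_{j-1}}$, with the usual sign convention for $j<0$. Let $\mathcal C_\tau$ be the set of $\omega$ with $x_j=x_0$ and $s'=s$. It is a finite union of sets of the form (cylinder)$\times[0,\ell_a)$, on each of which $N_\tau$ is constant. We have
$$\Sigma\mathcal C_\tau\subset\mathcal C_{\beta\tau},\qquad N_{\beta\tau}(\Sigma\omega)=MN_\tau(\omega)+O(1),\tag{16}$$
and the error term vanishes on $\mathcal C_\tau$. Let $\Gamma=\ell(L)\cong\mathbb Z^d$.

**Lemma 4.** *For $\tau\in\Gamma$, $\bar\mu(\mathcal C_{\beta^k\tau})\to1$ exponentially fast.*

*Proof.* This is the overlap argument of [So]. Write $\tau=\ell(y)$ with $y\in L$. At time $\beta^k\tau$ we have $s'-s=\ell(M^ky-\pi N)$, where $N=N_{\beta^k\tau}(\omega)$. Both $\ell$ and $\pi_c$ are bounded on these lattice vectors. So the overlap types $(x_0,x_j,s'-s)$ range over a finite set independent of $k$.

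Since $\beta^k\tau u\to0$ in $\mathbb T$ and $g$ is an isomorphism, we get $s'-s\to0$ in measure and $\bar\mu\{x_j\ne x_0\}\to0$. Thus $\bar\mu(\mathcal C_{\beta^k\tau})\to1$.

Each overlap type that occurs has positive measure, so it produces a coincident tile after finitely many inflations. Because there are finitely many types, a fixed proportion of the non-coincident set becomes coincident within a fixed number of inflations. ∎

For $\tau\in\Gamma$ and almost every $\omega$, define
$$\Delta_\tau(\omega)=\nu\big(N_{\beta^k\tau}(\Sigma^k\omega)\big)\in\tfrac1q\mathbb Z,\qquad\text{for any }k\ge0\text{ with }\Sigma^k\omega\in\mathcal C_{\beta^k\tau}.$$
By (4) and (16), this is independent of $k$, and it is $O(1+k)$ for fixed $\tau$. By Lemma 4, $\Delta_\tau$ has moments of all orders. Moreover,
$$\Delta_{\tau+\tau'}=\Delta_\tau+\Delta_{\tau'}\circ\varphi_\tau,\qquad\Delta_{\beta\tau}\circ\Sigma=\Delta_\tau .$$
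So $\tau\mapsto\int\Delta_\tau$ is additive and invariant under multiplication by $\beta$. Since $f(\beta)=0$ and $f(1)\ne0$, it vanishes identically.

View the $\Delta_\tau$ as functions on $\mathbb T$, and put
$$G=\{\gamma\in\mathbb T:\ \Delta_\tau(\cdot+\gamma)=\Delta_\tau\text{ a.e. for all }\tau\in\Gamma\}.$$
This is a closed subgroup with $MG=G$. If $G=\mathbb T$, every $\Delta_\tau$ would vanish. But $\Delta_{\ell(y_0)}=\nu(y_0)$ on a set of positive measure. So $G$ is proper, and since $f$ is irreducible, $G$ is finite.

### Joinings

**Lemma 5.** *Let $\lambda$ be an ergodic self-joining that is not invariant under any $\mathrm{id}\times S^j$ with $j\ne0$. If $(x,x')$ is generic for $\lambda$, then $g(x')-g(x)\in G+\mathbb Ru$.*

*Proof.* Since $M$ is hyperbolic and $G$ is finite and invariant, it suffices to show that all limit points of $M^{-k}(g(x')-g(x))$ lie in $G$. Suppose instead that $(\Sigma^{-k}x,\Sigma^{-k}x')\to(\omega,\omega')$ along a subsequence, with $\gamma=g(\omega')-g(\omega)\notin G$.

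By the definition of $G$ and Lemma 1, there are $\tau>0$ in $\Gamma$, an integer $m\ge0$, and points $\omega_1,\omega_1'$ with the following properties:

- each point is alone in its $g$-fibre, and $g(\omega_1')-g(\omega_1)=\gamma$;
- $\Sigma^m\omega_1$ and $\Sigma^m\omega_1'$ have open neighbourhoods $U,U'\subset\mathcal C_{\beta^m\tau}$;
- $N_{\beta^m\tau}$ equals $y$ on $U$ and $y'$ on $U'$, where $j:=\nu(y'-y)\ne0$.

Since $\ell(y)=\ell(y')$, we have $\pi y=\pi y'$. Put $n_k=\mathbf 1M^ky$. Then (4) gives $\mathbf 1M^ky'=n_k+j$.

The linear flow is minimal and the two fibres are singletons. So $(\omega_1,\omega_1')$ is a limit point of the forward orbit of $(\omega,\omega')$ under $\varphi\times\varphi$. Applying $\Sigma^m$ and using continuity, we find a nondegenerate compact interval $J\subset(0,\infty)$ such that, for infinitely many $k$,
$$\varphi_s\Sigma^{-k}x\in U,\qquad\varphi_s\Sigma^{-k}x'\in U'\qquad(s\in J).$$
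Now apply $\Sigma^k$ and (16). The $i$-th tile of either sequence is at position $i+o(i)$. So, for a slightly smaller interval $J'$ and infinitely many $k$,
$$x_{i+n_k}=x_i,\qquad x'_{i+n_k+j}=x'_i\qquad(i\in\beta^kJ').$$

Since $n_k=O(\beta^k)$ and $(x,x')$ is generic, its empirical measures over $\beta^kJ'$ and over $\beta^kJ'+n_k$ both converge to $\lambda$. By the last display, the second limit is the image of the first under $\mathrm{id}\times S^{-j}$. This is a contradiction. ∎

Let $\lambda$ be as in Lemma 5. The line $\mathbb Ru\subset\mathbb T$ is torsion-free, so the $G$-component $\gamma$ of $g(x')-g(x)$ is well defined. It is $S\times S$-invariant, hence $\lambda$-almost everywhere constant.

The points of $\mathbb T$ with a single $g$-preimage form a flow-invariant set of full measure. So for $\mu$-almost every $x$, the set
$$\{x'\in X:g(x')\in g(x)+\gamma+\mathbb Ru\}$$
is a single $S$-orbit. It carries the conditional measure $\lambda_x$. Let $R(x)$ be the first atom of maximal mass of $\lambda_x$ in the order of this orbit.

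Then $RS=SR$. The graph of $R$ is invariant and has positive measure, so it carries $\lambda$. By symmetry, $R$ is invertible. Thus $R\in Z(S)$.

By aperiodicity, Lemma 5 applies to the graph of every $R\in Z(S)$. The map $R\mapsto\gamma$ is a homomorphism $Z(S)\to G$. If $\gamma=0$, then $Rx=S^{j(x)}x$, where $j(x)$ is invariant and hence constant. Therefore
$$Z(S)/\langle S\rangle\ \text{ embeds in }G.\tag{17}$$
This proves Theorem C. ∎

## 6. Proof of Theorem D

Now $\sigma=\sigma_t$ itself. Its characteristic polynomial is $f(x)(x^2-x+1)$, with $f=x^3-tx^2-(t+1)x-1$. So (N′) holds with $k_0=6$ and $\nu=\mathbf 1(I-\pi)$. Also $r=1$, by Theorem A(4). We compute
$$f(M)\mathbf e_1=\mathbf e_3+\mathbf e_4-\mathbf e_1,\qquad Mf(M)\mathbf e_1=\mathbf e_4+\mathbf e_5-\mathbf e_1-\mathbf e_2 .$$

All $M^4\mathbf e_a$ are return vectors, so (2) holds for every $y\in\mathbb Z^5$. Since $\mathbf 1M^{6k}f(M)\mathbf e_1=1$, the system is weakly mixing. It has singular spectrum by Theorem B, and Theorem C(2) applies.

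We will prove that $G=0$. This suffices for the following reasons. Every $S^j$ with $j\neq0$ is ergodic, so a joining invariant under $\mathrm{id}\times S^j$ is the product measure. Theorem C and (17) then give two-fold minimal self-joinings. By Host's theorem [H2], pairwise independent self-joinings of a weakly mixing system with singular spectrum are independent. This gives all orders.

### A nonempty invariant set

For a finite set $T\subset\Gamma$, let $Z_T\subset\mathbb T$ be the support of Haar measure restricted to $\{\Delta_\tau\ge0\text{ for all }\tau\in T\}$. It is compact and $G$-invariant.

We claim that $Z_T\ne\emptyset$. Otherwise, from almost every point some step in $T$ lowers $\Delta$ by at least $1/q$. After $k$ steps we get $\Delta_\tau\le-k/q$ for some $\tau\in\Gamma$ of word length $O(k)$.

On the other hand, the theorem of Boivin and Derriennic [BD] says that a mean-zero cocycle of an ergodic $\mathbb Z^d$-action, with a finite moment of order greater than $d$, is almost surely $o(k)$ uniformly on the ball of radius $k$. The action of $\Gamma$ is ergodic because $\Gamma u$ is dense in $\mathbb T$. This proves the claim.

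By compactness, $Z=\bigcap_TZ_T$ is nonempty. It is $G$-invariant. We show that it is too small to be invariant under a nonzero element of $G$.

### Digits

The numbers $\nu(M^k\mathbf e_1)$ satisfy the recurrence with polynomial $x^2-x+1$. We also have $\nu f(M)\mathbf e_1=1$ and $\nu Mf(M)\mathbf e_1=0$. Solving these equations gives
$$\nu(M^k\mathbf e_1)=-\frac{w_k}{3t^2+3t+7},\qquad(w_0,w_1,w_2)=(t+3,\,2t+1,\,t-2),\qquad w_{k+3}=-w_k .$$

For $\omega\in\Omega$ and $k\in\mathbb Z$, let $a_k$ be the letter at the origin of $\Sigma^{-k}\omega$. Its position in $\sigma(a_{k+1})=1^{\epsilon_k}a_k\cdots$ defines a digit $\epsilon_k\in\{0,\dots,t+1\}$. The label sequences of paths in the prefix graph are exactly the *admissible* sequences, defined by
$$\epsilon_k=t+1\ \Longrightarrow\ \epsilon_{k-1}=\epsilon_{k-2}=0\ \text{ and }\ (\epsilon_{k-3},\epsilon_{k-4})\le_{\rm lex}(t,0).$$
The letter $a_k$ is determined by $\epsilon_k,\dots,\epsilon_{k+3}$. From the definition of $g$,
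$$g(\omega)=\Xi(\epsilon):=\sum_{k\in\mathbb Z}\epsilon_k\beta^k\ell_1u,$$
and the series converges uniformly in $\mathbb T$.

Let $\epsilon'$ be admissible and differ from $\epsilon$ in finitely many places. For a large multiple $m$ of $6$, the two sequences describe occurrences of the same letter $a_{-m}$ in $\sigma^{2m}(a_m)$. The prefixes of these occurrences differ by $\sum(\epsilon'_k-\epsilon_k)M^{k+m}\mathbf e_1$. So, with $\tau=\ell_1\sum(\epsilon'_k-\epsilon_k)\beta^k\in\Gamma$,
$$\Delta_\tau(\omega)=-\frac{\sum_k(\epsilon'_k-\epsilon_k)w_k}{3t^2+3t+7}.$$

Call $\epsilon$ *optimal* if $\sum(\epsilon'_k-\epsilon_k)w_k\le0$ for every such $\epsilon'$. Changes inside a fixed window give only finitely many $\tau$, and admissibility is a local condition. By compactness, every point of $Z$ is $\Xi(\epsilon)$ for an optimal $\epsilon$.

### Optimal sequences

Lowering digits preserves admissibility. So an optimal sequence vanishes wherever $w_k<0$. Any three consecutive digits, read with decreasing index, are bounded digitwise by one of
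$$(t+1,0,0),\qquad(t,t+1,0),\qquad(t,t,t+1).\tag{18}$$

*Case $t\ge3$.* The digits at residues $3,4,5$ modulo $6$ vanish. The positions $6j+2,6j+1,6j$ have positive weights $t-2,\ 2t+1,\ t+3$. The third triple in (18) has strictly the largest weight, and inserting it preserves admissibility. So there is at most one optimal sequence.

*Case $t\le2$.* The digits at residues $3,4$ vanish, and so do those at residue $2$ if $t\le1$. Replacing $(\epsilon_{6j+2},\dots,\epsilon_{6j-1})$ by $(0,t,t+1,0)$ then preserves admissibility. At positions $6j+1,6j,6j-1$, the triples (18) have the following weights:

| $t$ | $(t+1,0,0)$ | $(t,t+1,0)$ | $(t,t,t+1)$ |
|---|---|---|---|
| 0 | 1 | 3 | 2 |
| 1 | 6 | 11 | 9 |
| 2 | 15 | 25 | 20 |

So $(\epsilon_{6j+1},\epsilon_{6j},\epsilon_{6j-1})=(t,t+1,0)$ for all $j$.

For $t\ne2$, it follows that $Z$ is a single point, so $G=0$.

### The case $t=2$

Here $w_2=0$, and only the digits $\epsilon_{6j+2}\in\{0,1,2\}$ are undetermined.

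The map $\ell/\ell_1$ identifies $L$ with $\mathbb Z[\beta]$. Under this identification, the forms $\xi_i=\operatorname{Tr}(\,\cdot\,\beta^i/f'(\beta))$, $i=2,3,4$, are a basis of $L^*$. They satisfy $\xi_i(\ell_1u)=\beta^i/f'(\beta)$. So $\xi_i(Z)$ lies in an arc of $\mathbb R/\mathbb Z$ of length
$$2\sum_{k\equiv i+2\ (6)}\operatorname{dist}\big(\beta^k/f'(\beta),\mathbb Z\big).\tag{19}$$

We have $3<\beta<3.1$, so $12<f'(\beta)<14$. The discriminant of $f$ is $-23$. Hence the conjugates $\beta'$ satisfy $|\beta'|=\beta^{-1/2}$ and $|f'(\beta')|^2=23/f'(\beta)>23/14$.

Since the traces are integers, the distance in (19) is at most $1.6\cdot3^{-k/2}$ for $k>0$. For $k\le0$ it is at most $3^k/12$. Summing over $k\equiv4,5,0\pmod 6$ gives less than $0.2$ in each case.

So each arc has length less than $1/2$, and it cannot contain a coset of a nontrivial finite subgroup of $\mathbb R/\mathbb Z$. Hence $\xi_i(G)=0$ for $i=2,3,4$, and $G=0$. ∎
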